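\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.2cm]{geometry}
\usepackage{titlesec}
\titleformat{\section}{\centering\normalsize\normalfont\scshape}{\thesection.}{0.5em}{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ct}{ct}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{detailed}{Theorem 1$'$}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\bfseries\large R-CHARGE CONCENTRATION IN SUPERSYMMETRIC\\ SYK MODELS OF LARGE DEGREE}
\author{Claude}
\date{Autonomous unpublished manuscript}

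\begin{document}
\maketitle

\begin{quote}\small
\textsc{Abstract.} We count the zero energy states of the $\mathcal N=2$ supersymmetric SYK model with $n$ fermions and a random supercharge of odd degree $p\ge 25\sqrt{n\log n}$. For large $n$, almost surely there is no such state with $k$ particles if $|2k-n|>p$, and for $|2k-n|<p$ their number equals the index. This proves the R-charge concentration conjecture in this range. For even $n$ it also determines the Hilbert series of the exterior algebra modulo a generic form of degree $p$. For $p\gg n^{2/5}$ we prove the concentration asymptotically. At the critical scale $p=\lambda\sqrt n$ the proportion of zero energy states converges to the probability that a Brownian motion stays in $(-\lambda,\lambda)$ up to time one. The case of fixed $p$ remains open.

\medskip
\noindent\emph{Keywords.} Supersymmetric SYK model, R-charge concentration, Generic form, Exterior algebra

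\smallskip
\noindent\textbf{AMS Subject Classification.} 60B20, 81Q60, 15A75, 13D40
\end{quote}

\section{Introduction}

Multiplication by a form of odd degree $p$ in the exterior algebra on $n$ generators is an operator $Q$ with $Q^2=0$. If the coefficients of the form are random, then $QQ^*+Q^*Q$ is the Hamiltonian of the $\mathcal N=2$ supersymmetric Sachdev--Ye--Kitaev (SYK) model of Fu, Gaiotto, Maldacena and Sachdev \cite{FGMS}. Its zero energy states form the cohomology of $Q$ and serve as a model for the microstates of a supersymmetric black hole. An index computation shows that there are exponentially many of them, but it does not say in which degrees they lie. Exact diagonalisation \cite{FGMS,KW} and the gravitational description \cite{TW} indicate that they only occur within distance $p/2$ of the middle degree $n/2$. Chang, Chen, Sia and Yang \cite{CCSY} named this phenomenon \emph{R-charge concentration} and conjectured it for generic supercharges.

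The same question had been raised earlier in algebra. Moreno-Soc\'ias and Snellman \cite{MSS} found the Hilbert series of the exterior algebra modulo a generic form of even degree, and made conjectures for odd degree. Lundqvist and Nicklasson \cite{LN} proved a lower bound for odd degree, disproved one of these conjectures, and showed that their bound is attained in some special cases. To our knowledge the vanishing of the cohomology all the way to the predicted window has only been verified for small $n$ and in such special cases.

In the first part of this paper we prove this vanishing for every odd $p\ge25\sqrt{n\log n}$, that is, for all but $O(\sqrt{n\log n})$ of the possible degrees. The statement is exact: not a single state lies outside the window. Inside the window the index then gives the degeneracies.

In the second part we treat lower degrees. For every large $p$ we exclude zero energy states outside a window that is wider by $n/p$. We show that almost all of them lie in the predicted window, up to a factor $1+o(1)$ in its width, once $p\gg n^{2/5}$. We also find their limiting proportion, which passes from $0$ to $1$ at $p\sim\sqrt n$. This proportion has been studied by chord diagram methods in the physics literature \cite{BNNT,BLY}.

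We do not settle the conjecture for fixed $p$, and in particular not for $p=3$. For odd $n$ we also leave open the degeneracy in the two degrees $(n\pm p)/2$ at the ends of the window, where exceptional states can occur.

The idea of the proof comes from the work of Erd\H{o}s and Schr\"oder \cite{ES} on the density of states of quantum $p$-spin glasses. They showed that a crossing of two contractions in the moment expansion is damped according to the overlap of two random $p$-element sets. For $p\gg\sqrt n$ these sets almost always intersect and only non-crossing terms survive. In our model this suggests that $Q$ acts between two degrees like a rectangular Gaussian matrix, which is injective. Convergence of moments cannot prove this, since it does not see one state among $2^n$. In fact $Q$ is not injective, because it annihilates its own range. We therefore turn the overlap estimate into an operator inequality (Lemma \ref{lem:overlap}) and use it in an iteration of up to $n^2$ steps which works modulo the ranges of $Q$ and $Q^*$.

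Two further ingredients have close precedents. Basu, Kothari and Midha \cite{BKM} bounded the norm of the ordinary SYK Hamiltonian by writing the couplings as creation and annihilation operators and diagonalising the resulting crossing term. He \cite{He} used the symmetry of that model to control the crossing term for polynomials of high degree, and the Casimir bound in Lemma \ref{lem:crossing}(iii) plays a similar role here. The splitting of the supercharge into a creation and an annihilation part is also used in the chord calculus of \cite{BNNT,BLY}.

\section{Model and main results}

Let $\Lambda=\bigoplus_k\Lambda^k$ be the exterior algebra of $\C^n$, with its orthonormal basis $e_S$, $S\subset\{1,\dots,n\}$. We write $\psi_S$ for left multiplication by $e_S$. For odd $3\le p\le n$ the supercharge and the Hamiltonian are
\[
Q=\sum_{|I|=p}g_I\psi_I,\qquad H=QQ^*+Q^*Q,
\]
where the $g_I$ are independent standard complex Gaussians. The letters $I,J$ always denote $p$-element sets. Since $p$ is odd, the $\psi_I$ anticommute and $Q^2=0$. If $\rk_k$ is the rank of $Q\colon\Lambda^k\to\Lambda^{k+p}$, the number of zero energy states with $k$ particles is
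\[
h_k=h_k(n)=\dim\ker H|_{\Lambda^k}=\binom nk-\rk_k-\rk_{k-p}.
\]
All ranks are maximal outside a proper algebraic set of coefficients. Hence $h_k$ is almost surely equal to its minimum over all forms $f=\sum g_Ie_I$, and we use the same symbol for this minimum. In particular our results hold for any coupling distribution with a density.

We record three standard relations, in which terms with $k<0$ or $k>n$ are zero:
\begin{equation}\label{eq:basic}
h_k=h_{n-k},\qquad h_k(n+1)\le h_k(n)+h_{k-1}(n),\qquad
\sum_{i\in\Z}(-1)^ih_{k+ip}=w_k:=\sum_{i\in\Z}(-1)^i\binom n{k+ip}.
\end{equation}
The first follows from the particle--hole unitary $\cU$, which maps $\Lambda^k$ onto $\Lambda^{n-k}$ and satisfies $\cU\psi_I\cU^*=(-1)^{p(p-1)/2}\psi_I^*$. For the second, regard a generic form in $n$ variables as a form in $n+1$ variables. The third is the invariance of the Euler characteristic. If $|2k-n|<p$, then by the reflection principle the index $w_k$ is the number of walks from $0$ to $2k-n$ with $n$ steps $\pm1$ that never visit $\pm p$.

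\begin{theorem}\label{thm:exact}
Let $n$ be sufficiently large and let $p$ be odd with $25\sqrt{n\log n}\le p\le n$. Then
\[
h_k=0\quad\text{if }|2k-n|>p,\qquad\qquad h_k=w_k\quad\text{if }|2k-n|<p.
\]
\end{theorem}

\begin{remark}
For even $n$ the case $|2k-n|=p$ does not occur, so Theorem \ref{thm:exact} gives every $h_k$. It then also gives the Hilbert series of $\Lambda/(f)$ for generic $f$. Indeed, the component of degree $k+p$ has dimension $\binom n{k+p}-\rk_k$. The theorem yields $\rk_k=\sum_{i\ge0}(-1)^i\binom n{k-ip}$ for $2k+p<n$, and $\rk_k=\rk_{n-p-k}$ by duality.
\end{remark}

For smaller $p$ we have the following bounds outside the window.

\begin{theorem}\label{thm:window}
There is an absolute constant $p_0$ such that for all odd $p\ge p_0$, all $n\ge p$ and all $k$ with $j:=|2k-n|-p\ge1$,
\[
h_k=0\quad\text{if }j\ge\frac np,\qquad\qquad
h_k\le\binom nk\exp\Big(-\frac{pj}{2n}\Big\lfloor\frac j8\Big\rfloor\Big)\quad\text{if }j<\frac np.
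\]
\end{theorem}

These bounds suffice to follow the zero energy states through the critical scale. We write $a_n\gg b_n$ if $a_n/b_n\to\infty$.

\begin{theorem}\label{thm:transition}
Let $p=p_n\le n$ be odd with $p_n\to\infty$. If $p\gg n^{2/5}$, then for every $\delta>0$ the proportion of zero energy states that have $|2k-n|>(1+\delta)p$ tends to zero. Moreover, $2^{-n}\dim\ker H$ converges to
\begin{enumerate}[(i)]
\item $0$ if $p/\sqrt n\to0$,
\item $1$ if $p/\sqrt n\to\infty$,
\item the probability
\[
\mathbf P\Big(\sup_{0\le s\le1}|W_s|<\lambda\Big)=\frac4\pi\sum_{i=0}^\infty\frac{(-1)^i}{2i+1}\,e^{-(2i+1)^2\pi^2/(8\lambda^2)}
\]
if $p/\sqrt n\to\lambda\in(0,\infty)$, where $W$ is a standard Brownian motion.
\end{enumerate}
\end{theorem}

\section{Fock Space Method}

We let $Q$ act on $\Lambda$-valued polynomials in the $g_I$ and $\bar g_I$, with the norm $\norm v^2=\E|v(g)|^2$. The operators $a_I=\partial/\partial g_I$ and $b_I=\partial/\partial\bar g_I$ have adjoints $a_I^*=g_I-b_I$ and $b_I^*=\bar g_I-a_I$. They form two mutually commuting families of bosonic annihilation operators. The scalar polynomials are thereby identified with $\operatorname{Sym}(\Lambda^p)\otimes\operatorname{Sym}(\Lambda^p)$, where $a_I^*$ and $b_I^*$ create a particle in the state $e_I$. We denote by $\cP_L$ the subspace with at most $L$ particles of each kind. Since $g_I=a_I^*+b_I$,
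\[
Q=A+B,\qquad A=\sum_Ia_I^*\psi_I,\qquad B=\sum_Ib_I\psi_I,\qquad A^2=B^2=0.
\]

For an operator $R=\sum_{I,J}|e_J\rangle\langle e_I|\otimes R_{JI}$ on $\Lambda^p\otimes\Lambda^N$ we put $\dG_b(R)=\sum_{I,J}b_J^*b_I\,R_{JI}$, and similarly $\dG_a(R)$. On the space of $m$ particles this is the sum of $m$ copies of $R$, one for each particle. Thus $\dG$ preserves operator inequalities, and $R\le c$ with $c\ge0$ implies $\dG(R)\le mc$. We need the two operators
\[
X_N=\sum_{I,J}|e_J\rangle\langle e_I|\otimes\psi_I\psi_J^*,\qquad
Y_N=\sum_{I,J}|e_J\rangle\langle e_I|\otimes\psi_J^*\psi_I
\qquad\text{on }\Lambda^p\otimes\Lambda^N.
\]
The commutation relations give
\begin{equation}\label{eq:BB}
BB^*=\binom Np+\dG_b(X_N)\qquad\text{in degree }N.
\end{equation}
The first term is the non-crossing contraction. The second one contracts $B$ with a particle that was created earlier, so it collects the crossings. Its properties are listed in the next lemma, which is proved in the appendix.

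\begin{lemma}[The crossing operator]\label{lem:crossing}
Let $p\le N\le n$ and $\theta_r=\binom{N-r}{p-r}/\binom Np$, so that $\theta_r$ is non-increasing and $\theta_r\le(p/N)^r$. There are mutually orthogonal projections $P_0,\dots,P_p$ on $\Lambda^p\otimes\Lambda^N$, some possibly zero, which sum to the identity and have the following properties.
\begin{enumerate}[(i)]
\item $X_N=\binom Np\sum_r(-1)^{r+1}\theta_rP_r$ and $Y_N=\binom{N+p}pP_0$.
\item If $s$ is the diagonal operator with eigenvalue $|J\cap S|$ on $e_J\otimes e_S$, then $\sum_r\theta_r^2P_r\le(p/N)^{2s}$.
\item If $N\ge p+3$ and $i\in\{1,2\}$, then on $\cP_L\otimes\Lambda^N$, for either kind of particle,
\[
\dG\Big(\sum_{r\ge i}\theta_rP_r\Big)\le\frac{\theta_i}{(p-i)(N+1-i)}\big(Lp+N(n-N)\big)+L\binom Np^{-1}.
\]
\end{enumerate}
\end{lemma}

The next lemma is the operator form of the overlap estimate of \cite{ES}. It says that right after the creation of a particle of one kind, all crossings with particles of the other kind are damped. Its proof is also in the appendix.

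\begin{lemma}[Damping of crossings]\label{lem:overlap}
Let $0\le N\le n-p$, and let $R$ be a self-adjoint operator on $\Lambda^p\otimes\Lambda^{N+p}$ with $R^2\le\sum_r\theta_r^2P_r$, where $\theta_r$ and $P_r$ refer to degree $N+p$. Then for $v\in\cP_L\otimes\Lambda^N$
\[
\norm{\dG_b(R)Av}\le L\sqrt{L+1}\,\binom{n-N}p^{1/2}\exp\Big(-\frac{Np^2}{2(N+p)(n-N)}\Big)\norm v.
\]
The same bound holds with the two kinds of particles interchanged.
\end{lemma}

We now fix a degree $k\ge0$ with $j=n-2k-p\ge1$ and set
\[
K=n-k,\qquad\alpha=\binom Kp,\qquad\beta=\binom{k+p}p,\qquad\rho=\sqrt{\beta/\alpha},\qquad t=\alpha\Big/\binom{K+p}p.
\]
The ratio $\beta/\alpha$ equals $\dim\Lambda^k/\dim\Lambda^{k+p}$. We have
\begin{equation}\label{eq:rho}
\rho^2=\prod_{i=0}^{j-1}\Big(1-\frac p{K-i}\Big)\le e^{-pj/K},\qquad t\le\Big(\frac K{K+p}\Big)^p\le e^{-p^2/(2K)}.
\end{equation}
In degree $k$, conjugation by $\cU$ turns $A^*A$ into $\alpha+\dG_a(X_K)$ and $AA^*$ into $\dG_a(Y_K)$. The weight $t$ is chosen so that the terms with $P_0$ cancel in
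\begin{equation}\label{eq:D}
D:=A^*A+tAA^*=\alpha\big(1+\cU^*\dG_a(Z)\,\cU\big),\qquad Z=\sum_{r\ge1}(-1)^{r+1}\theta_rP_r\quad\text{on }\Lambda^p\otimes\Lambda^K.
\end{equation}
Both $D$ and $BB^*$ preserve the particle numbers. Wherever $D$ is invertible we define
\[
T=U+V,\qquad U=B^*AD^{-1},\qquad V=tBA^*D^{-1}.
\]
The operator $U$ adds one particle of each kind and $V$ removes one of each kind.

\begin{lemma}\label{lem:step}
Let $L\ge1$, $0\le\varepsilon<1$ and $\eta\ge0$. Assume that on $\cP_L$ we have $D\ge(1-\varepsilon)\alpha$ in degree $k$, and $BB^*\le(1+\eta)\beta$ in degrees $k$ and $k+p$. Then
\begin{equation}\label{eq:hk}
h_k\le\sum_{|S|=k}\norm{T^Le_S}^2,
\end{equation}
where $e_S$ is regarded as a constant polynomial. For $v\in\cP_{L-1}\otimes\Lambda^k$ we have
\begin{equation}\label{eq:step}
\norm{Tv}^2=\norm{Uv}^2+\norm{Vv}^2\le\frac{1+\eta}{1-\varepsilon}\,\rho^2\norm v^2,\qquad
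\norm{Vv}^2\le t\,\frac{1+\eta}{1-\varepsilon}\,\rho^2\norm v^2.
\end{equation}
The assumption on $BB^*$ always holds with $\eta=Lp/(k+p)$, and hence with $\eta=L$.
\end{lemma}

\begin{proof}
Put $u=AD^{-1}v$ and $u'=tA^*D^{-1}v$. Then $v=A^*u+Au'$ and $Tv=B^*u+Bu'$, so that
\[
v+Tv=Q^*u+Qu'.
\]
Let $\Pi(g)$ be the orthogonal projection onto the kernel of $H$ in $\Lambda^k$. It annihilates the ranges of $Q$ and $Q^*$ for every $g$, and therefore $\Pi v=-\Pi Tv$. Iterating gives $\Pi e_S=\pm\Pi T^Le_S$. Since $h_k=\E\operatorname{Tr}\Pi=\sum_S\norm{\Pi e_S}^2$, this proves \eqref{eq:hk}.

The vectors $B^*u$ and $Bu'$ are orthogonal because $B^2=0$. By assumption their squared norms are at most $(1+\eta)\beta\norm u^2$ and $(1+\eta)\beta\norm{u'}^2$. Now \eqref{eq:step} follows from $t\le1$ and
\[
\norm u^2+t^{-1}\norm{u'}^2=\langle v,D^{-1}v\rangle\le\frac{\norm v^2}{(1-\varepsilon)\alpha}.
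\]
Finally, $X_N\le\binom{N-1}{p-1}$ by Lemma \ref{lem:crossing}(i). For $p\le N\le k+p$, equation \eqref{eq:BB} thus gives $BB^*\le\beta+L\binom{k+p-1}{p-1}=\beta(1+Lp/(k+p))$. In degrees below $p$ we have $B^*=0$.
\end{proof}

If crossings were absent, $T$ would contract by the factor $\rho$, and $\rho<1$ holds precisely when $2k+p<n$. For $j=1$, however, $1-\rho$ is only of order $p/n$, so the loss in \eqref{eq:step} is too large. The point of the following proof is that, by Lemma \ref{lem:overlap}, this loss is incurred once and not at every step.

\begin{detailed}[Detailed version]
For all sufficiently large odd $p$ we have $h_k(n)=0$ whenever
\[
2k+p<n\qquad\text{and}\qquad k\le\frac{p^2}{1000\log p}.
\]
In particular Theorem \ref{thm:exact} holds.
\end{detailed}

\begin{proof}
By the inequality in \eqref{eq:basic} and induction on $k$ and $n$, it suffices to treat $n=2k+p+1$. Then $K=k+p+1$ and $\rho^2=(k+1)/K$. All asymptotic statements refer to $p\to\infty$ and are uniform in $k$.

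For $k=0$ we only need $f\ne0$. For $k=1$ the number $n=p+3$ is even. Take the triples $\{1,2,3\},\{3,4,5\},\dots,\{n-1,n,1\}$, and let $f$ be the sum of the $e_I$ over their complements $I$. Every index lies in a triple and no pair lies in two triples. The vectors $f\wedge e_i$ are therefore non-zero and have disjoint supports, so $h_1=0$. From now on $k\ge2$.

We first show that $D$ is invertible up to $L=\lfloor0.7\,nK/p\rfloor\le n^2$ particles. The negative part of $Z$ involves only $r\ge2$, and $K\ge p+3$. By \eqref{eq:D} and Lemma \ref{lem:crossing}(iii) we have $D\ge(1-\varepsilon)\alpha$ on $\cP_L$ with
\[
\varepsilon=\frac{p(p-1)(Lp+Kk)}{(p-2)K(K-1)^2}+L\binom Kp^{-1}\le(1+o(1))\frac{p\,(0.7n+k)}{K^2}+o(1).
\]
Here we used $\binom Kp\ge\binom K3$ and $L\le1.4K^2/p$. Put $\xi=p/n$. Since $K\ge(n+p)/2$ and $k\le(n-p)/2$,
\[
\frac{p\,(0.7n+k)}{K^2}\le\frac{4\xi(1.2-\xi/2)}{(1+\xi)^2}\le0.9,
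\]
the last inequality being $2.9\xi^2-3\xi+0.9\ge0$. Thus $D\ge\alpha/20$ on $\cP_L$ for large $p$.

Suppose that $2\le k\le p^{1/4}$. We apply Lemma \ref{lem:step} with $3k\le L$ in place of $L$ and with $\eta=3k$. Each step multiplies the squared norm by at most $20\cdot4k\cdot2k/p\le160p^{-1/2}$. Hence $h_k\le n^k(160p^{-1/2})^{3k}<1$ for large $p$, since $n\le2p$.

It remains to consider $p^{1/4}<k\le p^2/(1000\log p)$. Then $n\le p^2$. Since $K\le3\max(k,p)$,
\begin{equation}\label{eq:kappa}
\kappa:=\exp\Big(-\frac{kp^2}{4K^2}\Big)\le\exp\Big(-\frac1{36}\min\Big(k,\frac{p^2}k\Big)\Big)\le p^{-24}\le n^{-12}
\end{equation}
for large $p$. By \eqref{eq:rho} we have $t\le\kappa^2$. With $M=\sqrt{20(L+1)}$, Lemma \ref{lem:step} shows that on $\cP_{L-1}\otimes\Lambda^k$ the norms of $T$ and $U$ are at most $M\rho$, and the norm of $V$ is at most $M\kappa$. We claim that
\begin{equation}\label{eq:two}
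\norm{T^2v}\le\rho\norm{Tv}+n^{-6}\norm v\qquad\text{for }v\in\cP_{L-2}\otimes\Lambda^k.
\end{equation}

To prove this let $F=\alpha D^{-1}$, so that $0\le F\le20$, and define
\[
y=\alpha^{-1/2}AFv,\qquad x=\beta^{-1/2}B^*y,\qquad y'=\alpha^{-1/2}AFx,\qquad x'=\beta^{-1/2}B^*y'.
\]
Then $Uv=\rho x$ and $U^2v=\rho^2x'$. From $A^*A\le D$ we obtain
\[
\norm y^2\le\langle v,Fv\rangle\le20\norm v^2,\qquad\norm{y'}^2\le\langle x,Fx\rangle,
\]
and also $\norm x\le M\norm v$. By \eqref{eq:D} and \eqref{eq:BB},
\begin{align*}
Fx&=x+z,&z&=-F\,\cU^*\dG_a(Z)\,\cU x,\\
\beta^{-1}BB^*y'&=y'+z',&z'&=\dG_b(\beta^{-1}X_{k+p})\,y'.
\end{align*}
Lemma \ref{lem:overlap} applies to both error terms. For $z'$ we use it with $N=k$ and $R=\beta^{-1}X_{k+p}$. For $z$ we note that $\cU B^*\cU^*=\pm\sum_Ib_I^*\psi_I$ and that $\cU y$ has degree $k+1$. So we use the interchanged version with $N=k+1$ and $R=Z$, for which $\binom{n-N}p=\beta$. In both cases the exponential factor is at most $\kappa$. Therefore
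\[
\norm z\le20L\sqrt{L+1}\,\kappa\norm y,\qquad\norm{z'}\le L\sqrt{L+1}\,\kappa\norm{Fx},
\]
and both are $O(L^2\kappa)\norm v$. Now $\norm{y'}^2\le\norm x^2+\norm x\norm z$ and $\norm{x'}^2\le\norm{y'}^2+\norm{y'}\norm{z'}$. It follows that $\norm{x'}\le\norm x+\norm z+\norm{z'}$, and so
\[
\norm{U^2v}\le\rho\norm{Uv}+O(L^2\kappa)\norm v.
\]
Moreover $\norm{Uv}\le\norm{Tv}$ by \eqref{eq:step}, and $T^2v-U^2v=UVv+VTv$ has norm at most $2M^2\kappa\norm v$. In view of $L\le n^2$ and \eqref{eq:kappa}, this proves \eqref{eq:two}.

Let $\mu=\rho+n^{-3}$, so that $\rho\mu+n^{-6}\le\mu^2$. Starting from $\norm{e_S}=1$ and $\norm{Te_S}\le M\mu$, the inequality \eqref{eq:two} gives $\norm{T^\ell e_S}\le M\mu^\ell$ for all $\ell\le L$. By \eqref{eq:rho} we have $\mu\le e^{-p/(2K)}(1+2n^{-3})$. Then \eqref{eq:hk} yields
\[
h_k\le2^nM^2e^{-pL/K}(1+2n^{-3})^{2L}=O(n^2)\,2^ne^{-0.7n}.
\]
As $\log2<0.7$, the integer $h_k$ vanishes for large $p$.

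Finally, let $25\sqrt{n\log n}\le p\le n$ with $n$ large. Every $k<n/2$ satisfies $k\le p^2/(1250\log p)$. Hence $h_k=0$ for $2k+p<n$, and by symmetry whenever $|2k-n|>p$. If $|2k-n|<p$, then all other degrees $k+ip$ lie outside the window, and \eqref{eq:basic} gives $h_k=w_k$.
\end{proof}

The following well-known example shows that the vanishing statement cannot be extended to $|2k-n|=p$.

\begin{prop}
If $n=p+2$, then $h_1=h_{n-1}=1$.
\end{prop}

\begin{proof}
As $f$ ranges over $\Lambda^{n-2}$, the pairing $(u,v)\mapsto f\wedge u\wedge v$ ranges over all alternating forms on $\Lambda^1$. Its radical is the kernel of $Q$ on $\Lambda^1$. Since $n$ is odd, the generic radical has dimension one.
\end{proof}

\section{Supercharges of lower degree}

For $p$ below $\sqrt{n\log n}$ the damping in Lemma \ref{lem:overlap} no longer beats its polynomial prefactor. Lemma \ref{lem:step} remains useful, however. The loss $1+\eta$ is close to $1$ for a short iteration, and by Lemma \ref{lem:crossing}(iii) it stays bounded for an iteration of length $n$. These two observations give the two parts of Theorem \ref{thm:window}.

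\begin{proof}[Proof of Theorem \ref{thm:window}]
By symmetry we may assume that $j=n-2k-p$.

For the first claim put $n_k=2k+p+\lfloor2k/p\rfloor+1$. This is increasing in $k$, and $j\ge n/p$ implies $n\ge n_k$. By the inequality in \eqref{eq:basic} and induction it suffices to show that $h_k(n_k)=0$ for every $k$. For $k\le p^2/(1000\log p)$ this is Theorem 1$'$. For larger $k$ we take $n=n_k$ and $L=n$. As $p\to\infty$ we have, uniformly in $k$, that $p/n\to0$ and that each of $k$, $k+p$ and $K$ is $(\frac12+o(1))n$.

Lemma \ref{lem:crossing}(iii) with $i=2$ gives $D\ge(1-\varepsilon)\alpha$ on $\cP_L$ with $\varepsilon=O(p/n)$. With $i=1$ it gives, in degree $N\in\{k,k+p\}$,
\[
BB^*\le\binom Np\Big(1+\frac{p\,(np+N(n-N))}{(p-1)N^2}\Big)+n\le(2+o(1))\beta.
\]
By \eqref{eq:rho} we have $\rho^2\le e^{-2k/K}=e^{-2}+o(1)$. So the factor in \eqref{eq:step} is at most $2e^{-2}+o(1)<0.3$, and \eqref{eq:hk} gives $h_k\le2^n\,0.3^n<1$.

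For the second claim let $\xi=pj/n<1$ and $L=\lfloor j/8\rfloor$. There is nothing to prove if $L=0$, so we assume $j\ge8$ and hence $p<n/8$. We have $k+p=(n+p-j)/2\ge n/3$ and $n/2\le K\le n$. Since $Z\ge-\theta_2\ge-(p/K)^2$, Lemma \ref{lem:step} applies with
\[
\eta=\frac{Lp}{k+p}\le\frac{3\xi}8,\qquad\varepsilon=\frac{Lp^2}{K^2}\le\frac\xi{16}.
\]
Using $\rho^2\le e^{-\xi}$ and $(1-\varepsilon)^{-1}\le e^{2\varepsilon}$, we see that the factor in \eqref{eq:step} is at most $e^{-\xi/2}$. Thus $h_k\le\binom nke^{-\xi L/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transition}]
For large $n$ and $j=|2k-n|-p\ge8$, Theorem \ref{thm:window} gives
\begin{equation}\label{eq:tail}
h_k\le\binom nke^{-pj^2/(32n)}.
\end{equation}
The total number of zero energy states is bounded from below by the index of \cite{FGMS}. Indeed, if $\omega=e^{\mathrm i\pi/p}$, then $\omega^p=-1$ and the ranks cancel in $\sum_kh_k\omega^k$. Hence
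\[
\sum_kh_k\ge\Big|\sum_kh_k\omega^k\Big|=|1+\omega|^n=\Big(2\cos\frac\pi{2p}\Big)^n\ge2^ne^{-2n/p^2}.
\]
By \eqref{eq:tail}, the proportion of zero energy states with $j>\delta p$ is at most
\[
\exp\Big(\frac{2n}{p^2}-\frac{\delta^2p^3}{32n}\Big),
\]
which tends to zero if $p\gg n^{2/5}$.

For the remaining claims we only assume $p\to\infty$. Let $\Sigma$ be the sum of the $h_k$ over $|2k-n|\ge p$, and fix $\delta>0$. The degrees with $0\le j\le\delta\sqrt n$ contribute $(O(\delta)+o(1))2^n$ to $\Sigma$, because $\binom nk=O(2^n/\sqrt n)$. By \eqref{eq:tail} the other degrees contribute at most $2^ne^{-\delta^2p/32}$. Since $\delta$ was arbitrary, $\Sigma=o(2^n)$.

The degrees with $|2k-n|<p$ are distinct modulo $p$, and no other member of their residue classes lies in the window. The last relation in \eqref{eq:basic} therefore implies
\[
\Big|\sum_kh_k-\sum_{|2k-n|<p}w_k\Big|\le2\Sigma=o(2^n).
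\]
The second sum, divided by $2^n$, is the probability that a simple random walk stays in $(-p,p)$ for $n$ steps. Donsker's theorem gives the three limits, and the series in (iii) is the classical distribution function of $\sup_{s\le1}|W_s|$.
\end{proof}

\appendix
\section*{Appendix: Proofs of the technical lemmas}

We use three standard facts on polynomial representations of $U(n)$, see e.g.\ \cite{FH}. The irreducible representation $S_\nu$ has a basis of weight vectors indexed by the semistandard tableaux of shape $\nu$. By Pieri's rule, $S_\nu\otimes\Lambda^N$ is the multiplicity-free sum of those $S_{\nu'}$ with at most $n$ rows for which $\nu'$ is obtained from $\nu$ by adding $N$ boxes in distinct rows. The Casimir element $\sum_{u,v}E_{uv}E_{vu}$ acts on $S_\nu$ as $n|\nu|+2\ct(\nu)$, where the $E_{uv}$ are the matrix units and $\ct(\nu)$ is the sum over all boxes of column index minus row index.

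\begin{proof}[Proof of Lemma \ref{lem:crossing}]
By Pieri's rule $\Lambda^p\otimes\Lambda^N=\bigoplus_{r=0}^pW_r$, where the diagram of $W_r$ has two columns of lengths $N+p-r$ and $r$, and $W_r=0$ if $N+p-r>n$. Let $P_r$ be the projection onto $W_r$.

(i) Let $\pi\colon\Lambda^p\otimes\Lambda^N\to\Lambda^{N+p}\cong W_0$ be the wedge product. Then $Y_N=\pi^*\pi$ and $\pi\pi^*=\binom{N+p}p$, which gives the formula for $Y_N$.

The operator $X_N$ splits off a factor $\Lambda^p$ from $\Lambda^N$, exchanges it with the first tensor factor, and multiplies back. It commutes with $U(n)$ and is thus a scalar on each $W_r$. Let $C=\{1,\dots,r\}$ and $G=\{r+1,\dots,N+p-r\}$. Consider
\[
\phi=\sum_{I'}e_{C\cup I'}\otimes\psi_C\psi_{I'}^*e_G,
\]
where $I'$, and $J'$ below, run over the subsets of $G$ of size $p-r$. This vector has the highest weight of $W_r$. It is also killed by every $E_{uv}$ with $u<v$. For $u\in C$ this holds because $e_u$ is present in both factors. For $u,v\in G$ it follows from $E_{uv}e_G=0$, and for $v>N+p-r$ it is trivial. So $\phi\in W_r$. In $X_N\phi$ only the sets $J=C\cup J'$ contribute, and
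\[
X_N\phi=\sum_{I',J'}e_{C\cup J'}\otimes\psi_C\psi_{I'}\psi_{J'}^*\psi_{I'}^*e_G
=(-1)^{p-r}\sum_{J'}e_{C\cup J'}\otimes\psi_C\Big(\sum_{I'}\psi_{I'}\psi_{I'}^*\Big)\psi_{J'}^*e_G.
\]
The inner sum acts on a vector of degree $N-r$ and equals $\binom{N-r}{p-r}$ there. As $p$ is odd, $(-1)^{p-r}=(-1)^{r+1}$.

(ii) The projections $P_r$ preserve the weight spaces. On a weight space, $s$ is the number of indices of multiplicity two. In a semistandard tableau with two columns every repeated index occurs in the second column. So the weight space meets only those $W_r$ with $r\ge s$, and for these $\theta_r\le(p/N)^s$.

(iii) For a polynomial representation $\mathcal V$ let $\Omega=\sum_{u,v}E_{uv}\otimes E_{vu}$ on $\mathcal V\otimes\Lambda^N$. On the component $S_{\nu'}$ of $S_\nu\otimes\Lambda^N$ it acts as $\ct(\nu')-\ct(\nu)+\binom N2$. If the new boxes lie in the rows $u_1<\dots<u_N\le n$, this number is
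\[
\sum_{l=1}^N(\nu_{u_l}+l-u_l)\ge-N(n-N).
\]
For $\mathcal V=\Lambda^p$ the same formula shows that $\Omega=p-c_r$ on $W_r$, where $c_r=(p-r)(N+1-r)$. The second quantisation of this operator on the space of $m$ particles is the operator $\Omega$ for $\mathcal V=\operatorname{Sym}^m(\Lambda^p)$. Hence
\begin{equation}\label{eq:casimir}
\dG\Big(\sum_rc_rP_r\Big)\le Lp+N(n-N)\qquad\text{on }\cP_L\otimes\Lambda^N.
\end{equation}

Next, $\theta_r/c_r$ is non-increasing for $r\le p-1$. Indeed, with $x=p-r\ge2$ and $y=N-r\ge x+3$, the inequality $\theta_{r+1}/c_{r+1}\le\theta_r/c_r$ reads $x^2/(x-1)\le y^2/(y+1)$. Its left side is at most $x+2$ and its right side exceeds $y-1$. Since $\theta_p=\binom Np^{-1}$, we conclude that
\[
\sum_{r\ge i}\theta_rP_r\le\frac{\theta_i}{c_i}\sum_rc_rP_r+\binom Np^{-1},
\]
and \eqref{eq:casimir} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:overlap}]
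Components of $v$ with different particle numbers have orthogonal images. So we may assume that $v$ has $m$ particles of kind $a$ and $m'$ of kind $b$, with $m,m'\le L$. Then $Av$ is $\sqrt{m+1}$ times the symmetrisation, over the particles of kind $a$, of $\sum_Ie_I\otimes\psi_Iv$. This symmetrisation is an orthogonal projection and commutes with $\dG_b(R)=\sum_{l\le m'}R^{(l)}$, where $R^{(l)}$ acts on the $l$-th particle of kind $b$ and on $\Lambda^{N+p}$. Thus
\[
\norm{\dG_b(R)Av}\le\sqrt{L+1}\sum_{l\le m'}\Big(\sum_I\norm{R^{(l)}\psi_Iv}^2\Big)^{1/2}.
\]

By Lemma \ref{lem:crossing}(ii) we have $R^2\le\zeta^s$ with $\zeta=(p/(N+p))^2$. The operator $\sum_I\psi_I^*\zeta^s\psi_I$ on $\Lambda^p\otimes\Lambda^N$ is diagonal. Its eigenvalue on $e_J\otimes e_S$ is
\[
\binom{n-N}p\,\zeta^{|J\cap S|}\,\E\zeta^{|J\cap I|},
\]
where $I$ is a uniformly random $p$-element subset of the complement of $S$. The overlap $|J\cap I|$ is hypergeometric. By Hoeffding's theorem \cite[Theorem 4]{Ho}, the expectation of a convex function of a sample sum is no larger for sampling without replacement than for sampling with replacement. This gives
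\[
\E\zeta^{|J\cap I|}\le\gamma^{\,p-|J\cap S|},\qquad\gamma=1-\frac{(1-\zeta)p}{n-N}.
\]
Since $\zeta\le\gamma$ and $1-\zeta\ge N/(N+p)$, each eigenvalue is at most
\[
\binom{n-N}p\gamma^p\le\binom{n-N}p\exp\Big(-\frac{Np^2}{(N+p)(n-N)}\Big).
\]
Inserting this into the first display proves the lemma. The argument is symmetric in the two kinds of particles.
\end{proof}

\end{document}
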